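\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\centerline{\LARGE\bf Commuting partial differential operators}
\smallskip
\centerline{\LARGE\bf and their geometric data}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
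\end{center}

\centerline{\bf Abstract}

\begin{quote}
\small In this paper we extend the Burchnall--Chaundy--Krichever classification to scalar partial differential operators. In any number of variables we construct a bijection between maximal elliptic commutative rings of rank one and certain algebro-geometric data. In two variables every such ring comes from a projective surface, a divisor of self-intersection one with globally generated normal bundle, and a rank one sheaf satisfying two cohomological vanishing conditions. The Picard group of the surface gives isospectral Lax flows which stay among differential operators. For elliptic rings of arbitrary rank with constant principal symbols we prove that, up to a gauge transformation, all coefficients are polynomials in functions of one variable.
\end{quote}

\section{Introduction}

In \cite{Zh} A.~B.~Zheglov solved the Cauchy problem for a family of two-dimensional KP systems, which modify the hierarchy of A.~N.~Parshin \cite{Pa}. These systems were meant as one part of a KP theory in several variables. Two further problems are named in \cite{Zh}: to classify commutative rings of partial differential operators, and to find flows of geometric data that deform such rings isospectrally.

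Recall the answer in one variable \cite{BC,Kr,Mum}. A commutative ring of rank one corresponds to an integral projective curve $Y$, a smooth point $H$, and a torsion free sheaf $\cG$ of rank one with
$$
H^0(Y,\cG(-H))=H^1(Y,\cG(-H))=0 .
$$
The ring consists of the functions on $Y\setminus H$, and the KP flows multiply $\cG$ by line bundles.

In several variables the corresponding class consists of the elliptic rings of rank one, also called algebraically integrable \cite{Kr,CV,BEG}. It includes the Calogero--Moser systems with integer couplings. To such a ring one attaches a projective variety $X$, an ample divisor $C$ and a sheaf $\cF$, and many necessary conditions on these data are known \cite{KOZ,KZ,BZ}. The known inverse constructions, however, leave the ring of scalar differential operators. Those of Nakayashiki, Mironov and Rothstein \cite{N,Mi,R} give matrix operators. Those of \cite{Zh2,BZ} give operators in a completion, in general of infinite order. The description in \cite{ZM} uses a whole family of sheaves depending on $x$. Which geometric data give differential operators is stated as an open problem in the introduction of \cite{KOZ}.

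In this paper we solve this problem for elliptic rings of rank one, in any number of variables (theorem \ref{main}). The missing condition sits at the singular points of $C$, and to see it one has to blow them up. In two variables the answer is very close to the classical one (theorem \ref{two}). Every maximal ring is the ring of functions on an affine surface $Y\setminus H$, where $Y$ is projective, $H$ is semiample, and
$$
H^2=1,\qquad \cO_H(H)\ \mbox{is globally generated},\qquad
H^*(Y,\cG(-H))=H^*(Y,\cG(-2H))=0
$$
for a torsion free sheaf $\cG$ of rank one. Conversely, all such data give commuting scalar operators. The surface may be non-normal, and the divisor may be reducible and non-reduced.

The passage from data to operators adapts the Baker--Akhiezer modules of \cite{N,Mi,R}. The main new step is the converse, theorem \ref{resolution}. There we resolve the singularities of $X$ at infinity, as far as the flows require, by blow-ups read off from the Newton polygon of an ordinary operator with a small parameter. This resembles the reduction of turning points in \cite{IS}.

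For higher rank we do not obtain a classification. We prove that, when the symbols are constant, the coefficients are built from functions of finitely many single linear forms, and that these forms are determined by the symbols (theorem \ref{waves}). The closest earlier results known to us concern Schr\"odinger operators: the theorem of Berest and Veselov that the singularities of algebraically integrable ones lie on hyperplanes \cite{BV}, and the form of the potential in two variables discussed by Oshima \cite{O}.

\smallskip
The paper is arranged as follows.

In section 2 we fix the notation and state the classification.

In section 3 we construct operators from geometric data, and show by an example that the new condition cannot be dropped.

In section 4 we construct the data from the operators and finish the classification.

In section 5 we treat rings of arbitrary rank.

In section 6 we return to isospectral deformations.

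\section{Commutative rings and geometric data}

\subsection{General setting}

Let $n\ge2$. We write $O=\C[[x_1,\dots,x_n]]$, $\m$ for its maximal ideal, $D=O[\partial_1,\dots,\partial_n]$, and $S=\C[\xi_1,\dots,\xi_n]$. The operators of order $\le m$ form $D_m$, and $\sigma(P)$ is the principal symbol of $P$.

The right $D$-module $V=D/\m D$ is filtered by the images $V_m$ of $D_m$. It is identified with $S$, where $P=\sum x^\beta p_\beta(\partial)$ acts by
$$
f\cdot P=\sum p_\beta\,\partial_\xi^\beta f .
$$
This action is faithful. On $\gr V=S$ the operator $P$ acts as multiplication by $\sigma(P)(0,\xi)$.

\begin{defin}
A commutative $\C$-subalgebra $B\subset D$ is {\it elliptic} if the principal symbols of its operators of positive order have, at $x=0$, no common zero $\xi\ne0$. It is {\it maximal} if it is a maximal commutative subalgebra. Two subalgebras are {\it equivalent} if they differ by a formal change of variables and conjugation by an invertible function.
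\end{defin}

Taking powers and general linear combinations, we find in an elliptic ring operators $P_1,\dots,P_n$ of one order $e$ whose symbols $\sigma_j=\sigma(P_j)(0,\xi)$ have no common zero $\xi\neq0$. We fix such operators. Then $S$ is finite and free over $\C[\sigma_1,\dots,\sigma_n]$, and $J=\det(\partial\sigma_j/\partial\xi_i)\ne0$.

\begin{lemma}\label{basic}
Let $B$ be elliptic.

(i) Evaluation at $x=0$ embeds $\gr B$ into $S$. The ring $B$ is a finitely generated domain, and $V$ is a finite torsion free $B$-module. Its rank, called the {\rm rank of $B$}, equals the rank of $S$ over $\gr B$.

(ii) A ring of rank one is equivalent to a ring with constant principal symbols.

(iii) If $B$ has rank one, its centralizer in $D$ is the commutative ring $\End_B(V)$. In particular, $B$ is maximal if and only if $B=\End_B(V)$.
\end{lemma}

{\bf Proof.} (i) (Cf.\ \cite{KOZ}.) Let $q\ne0$ be a symbol from $\gr B$, and let $q_0$ be its part of lowest degree in $x$. The equations $\{\sigma(P_j),q\}=0$ give $\sum_i\partial_{\xi_i}\sigma_j\,\partial_{x_i}q_0=0$. Since $J\neq0$, the part $q_0$ does not depend on $x$. So $\C[\sigma_1,\dots,\sigma_n]\subset\gr B\subset S$. The other assertions follow by lifting generators and comparing ranks over $\C[P_1,\dots,P_n]$.

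(ii) Now $\Frac\gr B\simeq\C(\xi)$. Let $z_i\in\Frac\gr B$ correspond to $\xi_i$. It is integral over $\gr B$, so it lies in the normal ring $O[\xi]$. We have $z_i(0,\xi)=\xi_i$, and $q=q(0,z)$ for all $q\in\gr B$. The $z_i$ are linear in $\xi$ and Poisson commute. They are therefore the coordinate vector fields of a formal coordinate system, in which all symbols are constant.

(iii) We may assume that the symbols are constant. Let $f=P/Q\in\End_B(V)\subset\Frac B$, so that $VP\subset VQ$. The left $D$-module $M=D/DQ$ is free over $O$, and $M/\m M=V/VQ$. Right multiplication by $P$ is an endomorphism of $M$ whose image is a $D$-submodule of $\m M$. This image is zero: if $j\geq1$, an element of $\m^jM\setminus\m^{j+1}M$ is moved out of $\m^jM$ by some $\partial_i$. Hence $P=AQ$ with $A\in D$. The operator $A$ commutes with $B$ and acts as $f$. Conversely, the centralizer embeds into $\End_B(V)$ because $V$ is faithful. $\Box$

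\smallskip
The rank is the number of independent common eigenfunctions in $O$ at a general point of $\Spec B$. By (iii), every ring of rank one lies in a unique maximal ring.

\subsection{The classification}

\begin{defin}\label{triple}
A {\it spectral triple} $(X,C,\cF)$ of dimension $n$ satisfies the following three conditions.

(a) $X$ is an integral projective variety of dimension $n$, and $C$ is an integral ample Cartier divisor with normalization $\nu:\PP^{n-1}\to C$, where $\nu^*\cO(C)\simeq\cO(1)$.

(b) $\cF$ is a torsion free sheaf of rank one, ${\mathcal E}nd\,\cF=\cO_X$, $\cF|_C\simeq\nu_*\cO$ and $\chi(\cF)=1$.

By (a), homogeneous coordinates $\xi_1,\dots,\xi_n$ on $\PP^{n-1}$ are rational sections of $\cO_C(C)$.

(c) There are an open set $X'\subset X$, whose complement lies in $C$ and has codimension $\ge3$ in $X$, and a proper birational morphism $\pi:Y\to X'$ with $Y$ integral, which is an isomorphism over $X\setminus C$, such that:
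\begin{itemize}
\item the $\xi_i$ extend to regular sections of $\cO_H(H)$, where $H=\pi^*C$;
\item $\cF|_{X'}=R\pi_*\cG$ for a torsion free sheaf $\cG$ on $Y$.
\end{itemize}
The last equality includes the vanishing of higher direct images. The objects in (c) are required to exist, but are not part of the triple.
\end{defin}

\begin{theo}\label{main}
Equivalence classes of maximal elliptic commutative rings of rank one in $D$ correspond bijectively to isomorphism classes of spectral triples of dimension $n$. Under this correspondence
$$
B\cap D_m=H^0(X,\cO(mC)),\qquad V_m=H^0(X,\cF(mC)).
$$
\end{theo}

For $n=2$ we have $X'=X$, and one can work on $Y$ alone.

\begin{defin}
A {\it Krichever datum} $(Y,H,\cG)$ of dimension $n$ consists of:
\begin{itemize}
\item an integral projective variety $Y$ of dimension $n$;
\item an effective Cartier divisor $H$ such that $H^n=1$, $Y\setminus H$ is affine, a multiple of $H$ has no base points, and $\cO_H(H)$ is generated by $n$ sections $\xi_1,\dots,\xi_n$;
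\item a torsion free sheaf $\cG$ of rank one with $H^*(Y,\cG(-jH))=0$ for $j=1,\dots,n$.
\end{itemize}
\end{defin}

The last condition is the one defining Ulrich sheaves \cite{ES}, though $H$ need not be ample here.

\begin{theo}\label{two}
(i) In every dimension a Krichever datum gives an embedding of $H^0(Y\setminus H,\cO)$ into $D$ as an elliptic ring of rank one.

(ii) For $n=2$ every maximal elliptic ring of rank one is equivalent to a ring obtained in this way.
\end{theo}

\section{From geometric data to operators}

\begin{prop}\label{BA}
Let $Y$ be an integral variety, $H$ an effective Cartier divisor, $\xi_1,\dots,\xi_n$ sections of $\cO_H(H)$, and $\cG$ a torsion free coherent sheaf. Put $U_m=H^0(Y,\cG(mH))$ and $U=\bigcup U_m$. Suppose that $U_{-1}=0$, that $H^1(Y,\cG(mH))=0$ for $m\ge-1$, and that $\bigoplus_{m\ge0}H^0(\cG(mH)|_H)$ is a free $S$-module with one generator of degree $0$.

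Then there are a series $\psi\in U[[x]]$ and an embedding $f\mapsto P_f$ of $H^0(Y\setminus H,\cO)$ into $D$ such that $P_f\psi=f\psi$. The map $A\mapsto(A\psi)|_{x=0}$ induces an isomorphism of filtered modules $V\to U$.
\end{prop}

{\bf Proof.} Lift $\xi_i$ locally to sections $k_i$ of $\cO_Y(H)$, and write $xk=\sum x_ik_i$. Two lifts differ by a regular function. So the sheaves
$$
\cG_N(m)=e^{xk}\bigl(\cG(mH)\otimes O/\m^N\bigr)\subset\cG(*H)\otimes O/\m^N
$$
are globally defined; here $*H$ allows poles of any order. There are exact sequences
$$
0\to\cG(mH)\otimes\m^N/\m^{N+1}\to\cG_{N+1}(m)\to\cG_N(m)\to0 .
$$
By the vanishing of $H^1$, for $m\geq0$ the module $M_m=\varprojlim H^0(\cG_N(m))\subset U[[x]]$ is free over $O$, and $M_m/\m M_m=U_m$. Clearly $\partial_iM_m\subset M_{m+1}$.

Let $\psi$ generate $M_0$. The class of $(\partial^\beta\psi)(0)$ in $U_{|\beta|}/U_{|\beta|-1}$ is $\xi^\beta\psi(0)$. By Nakayama's lemma the $\partial^\beta\psi$ with $|\beta|\le m$ form a basis of $M_m$. Thus $A\mapsto A\psi$ is an isomorphism $D_m\to M_m$.

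For $f\in H^0(\cO(mH))$ we have $f\psi\in M_m$, so $f\psi=P_f\psi$ for a unique $P_f\in D_m$. By uniqueness $f\mapsto P_f$ is a ring homomorphism, and it is injective since $\cG$ is torsion free. $\Box$

\medskip
{\bf Proof of theorem \ref{two}, (i).} The $\xi_i$ define $\phi:H\to\PP^{n-1}$. The complex $K=R\phi_*(\cG|_H)$ satisfies $R\Gamma(K(-j))=0$ for $1\le j\le n-1$. By Beilinson's theorem \cite{Be}, such a complex is isomorphic to $R\Gamma(K)\otimes\cO$. Over the generic point $\phi$ is finite, so $K=\cO^{\oplus\rho}$ is concentrated in degree $0$.

By induction on $m\ge-1$, the sheaf $\cG(mH)$ has no higher cohomology and has $\rho\binom{m+n}{n}$ sections. Riemann--Roch gives $\rho=H^n=1$. So proposition \ref{BA} applies, and the ring has rank one.

Choose sections $f_j$ of some $\cO(eH)$ without common zeros. Then $\bigoplus_{i\geq0} H^0(\cG(ieH)|_H)=\bigoplus_iS_{ie}$ is a finite module over the ring generated by the $f_j$. They act on it as $\sigma(P_{f_j})(0,\xi)$, so the ring is elliptic. $\Box$

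\begin{prop}\label{inverse}
Let $(X,C,\cF)$ be a spectral triple. Proposition \ref{BA} applies to the objects in (c), with $U_m=H^0(X,\cF(mC))$, and gives a maximal elliptic ring of rank one.

Up to a factor from $O^\times$, the series $\psi\in U[[x]]$ is characterized by two properties: $\psi(0)\ne0$, and all Taylor coefficients of $e^{-xk}\psi$ are regular at the generic point of $C$.
\end{prop}

{\bf Proof.} Consider the sequences $0\to\cF((m-1)C)\to\cF(mC)\to\nu_*\cO(m)\to0$. They give $H^0(\cF(-C))=0$. With Serre vanishing they give $H^i(\cF(mC))=0$ for $i\ge2$, $m\ge-1$. Since $\chi(\cF(-C))=0$, we get $H^1(\cF(-C))=0$, and then $H^1(\cF(mC))=0$ for all $m\ge-1$.

The sheaf $\cF$ is Cohen--Macaulay along $C$, because $\cF|_C$ is. Hence removing $X\setminus X'$ changes neither $H^0$ nor $H^1$ of $\cF(mC)$. By the projection formula, these are also the groups $H^0$ and $H^1$ of $\cG(mH)$. The $\xi_i$ act on $\gr U=S$ by multiplication, as one sees at the generic point of $C$. So proposition \ref{BA} applies.

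The ring has rank one. It is elliptic since $C$ is ample, and maximal by (b) and lemma \ref{basic}, (iii).

An element of $U$ which is regular at the generic point of $C$ lies in $U_0=\C\psi(0)$, since $\cF|_C$ is torsion free. If $\psi'$ also has the two properties, we apply this successively to the lowest terms of $\psi'-g\psi$, $g\in O$. This gives $\psi'\in O^\times\psi$. $\Box$

\medskip
{\bf Example.} Condition (c) does not follow from (a) and (b). Let $n=2$ and $B=\C[\xi_2]+\xi_1^3S$. Let $U$ be the $\C[\xi_2]$-span of
$$
1+\xi_2\xi_1^{-2},\quad\xi_1,\quad\xi_1^2,\quad\dots
$$
Filter both by degree. Then $\gr U=S$ and $\End_B(U)=B$. The projective spectrum of the Rees ring of $B$, with the sheaf defined by $U$, satisfies (a) and (b). One checks directly that
$$
\psi_0=e^{x\xi}\Bigl(1+\frac{\xi_2(\xi_1^{-2}-x_1\xi_1^{-1})}{1+\xi_2x_1^2/2}\Bigr)\in U[[x]].
$$
The Taylor coefficients of the bracket have degree $\le0$ up to order two, but the coefficient of $x_1^3$ is $\xi_2^2/(2\xi_1)$. If (c) held, we could normalize the series of proposition \ref{inverse} so that $\psi\equiv\psi_0\bmod\m^3$. The coefficient of $x_1^3$ in $\psi_0-\psi$ would then be an element of $U$ with leading term $\xi_2^2/(2\xi_1)\notin S$, which is impossible.

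\section{From operators to geometric data}

\subsection{Technical tools}

In this subsection $B$ is an elliptic ring of any rank with constant symbols.

We regard $\PP^{n-1}=\Proj S$ as the hyperplane at infinity in $\PP^n\supset\Spec S$. For a point $w\in\PP^{n-1}$, closed or not, let $\Lambda_w$ be the completed local ring of $\PP^n$ at $w$. Let $s\in\Lambda_w$ be an equation of the hyperplane. The fields $s^{-1}\partial/\partial\xi_i$ form a basis of the continuous derivations of $\Lambda_w$ which preserve $(s)$. Hence the Leibniz rule
$$
a\circ b=\sum_\beta\frac1{\beta!}\,\partial_\xi^\beta a\;\partial_x^\beta b
$$
makes $E_w=\Lambda_w[[x]]$ a ring. It is complete and local, because the filtration which gives $s$ degree two, and the other parameters degree one, is multiplicative.

We have $D_m\subset s^{-m}E_w$. The module $V$ embeds into the right module $\Lambda_w[s^{-1}]$, where $\Lambda_w=E_w/\m E_w$. Further,
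\begin{equation}\label{comm}
[s^iE_w,s^jE_w]\subset s^{i+j+1}E_w ,
\end{equation}
and on leading terms the commutator is the Poisson bracket. So the Campbell--Hausdorff product $a*b$ converges for all $a,b\in E_w$.

We will use the following observation several times. In a separated filtered ring whose graded ring is a commutative domain of characteristic zero, $[b^m,a]$ and $mb^{m-1}[b,a]$ have the same leading term. Therefore {\it a root $b$ commutes with everything that commutes with $b^m$}. In the same way, an element of $E_w[s^{-1}]$ which commutes with a subfield of $\Lambda_w$ commutes with its algebraic extensions in $\Lambda_w$.

The next lemma is a standard microlocal normal form, analogous to the conjugacy theorem of \cite{Pa,Zh}.

\begin{lemma}\label{normal}
If $d\sigma_1,\dots,d\sigma_l$ are linearly independent at $w$, there is $a\in\m E_w$ with $e^{-a}P_je^{a}=\sigma_j$ for $j\le l$.
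\end{lemma}

{\bf Proof.} Suppose that $P_j=\sigma_j+\rho_j$ with $\rho_j\in s^{N+1-e}E_w$; this holds for $N=0$. By commutativity the leading terms satisfy $\{\sigma_i,\rho_j\}=\{\sigma_j,\rho_i\}$. The maps $\{\sigma_j,\cdot\}$ are, up to a power of $s$, vector fields in $x$ with constant coefficients from $\Lambda_w/(s)$. They are independent at $w$, so a linear change of $x$ over this ring makes them partial derivatives.

By the Poincar\'e lemma there is $a_N\in s^N\m E_w$ with $\{\sigma_j,a_N\}=-\rho_j$ on leading terms. Conjugation by $e^{a_N}$ replaces $N$ by $N+1$. Put $a=a_0*a_1*\cdots$. $\Box$

\medskip
For a field $\kappa\supset\C$ and an integer $d\ge1$, let $E(\kappa,d)$ be the ring of series $\kappa[[y,\eta,s]]$ in which $\kappa$ and $s$ are central and
$$
[\eta,y]=s^d .
$$
We always write $y$ to the left of $\eta$.

\begin{lemma}\label{central}
Let $w$ be the generic point of a prime divisor $\Gamma\subset\PP^{n-1}$. Number the $P_j$ so that $\sigma_1,\dots,\sigma_{n-1}$ are algebraically independent on the cone over $\Gamma$.

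One can write $\Lambda_w=\kappa[[\eta,s]]$ and choose $y=\sum x_iv_i$, $v_i\in\Lambda_w$, so that the centralizer of $\sigma_1,\dots,\sigma_{n-1}$ in $E_w$ is $E(\kappa,1)$. The vector $v(w)\in\kappa^n$ spans the common kernel of $d\sigma_1,\dots,d\sigma_{n-1}$ at $w$.
\end{lemma}

{\bf Proof.} Such a numbering exists because $(\sigma_1,\dots,\sigma_n)$ is a finite map. The differentials $d\sigma_1,\dots,d\sigma_{n-1}$ are then independent at $w$. The ratios $\sigma_j/\sigma_1$, $1<j<n$, give a transcendence basis of $\C(\Gamma)$. Let $\kappa$ be the coefficient field of $\Lambda_w$ containing them.

By Hensel's lemma we can choose $s$ with $s^e\sigma_1\in\kappa$. Let $\eta$ be a second parameter, and define $v$ by $s\partial_\eta=\sum v_i\,\partial/\partial\xi_i$. Then $v(w)\ne0$, the field $v$ kills $\sigma_1,\dots,\sigma_{n-1}$, and $[f,y]=s\partial_\eta f$ for $f\in\Lambda_w$. So $\kappa,y,\eta,s$ generate a copy of $E(\kappa,1)$ inside the centralizer.

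The leading term of any element of the centralizer is killed by the $n-1$ fields $\{\sigma_j,\cdot\}$. It therefore depends on $x$ only through $y$. We subtract an element of $E(\kappa,1)$ with this leading term and continue. $\Box$

\medskip
Let $A$ be a Noetherian local domain. By a {\it modification} of $\Spec A$ we mean a proper morphism $\pi:Y\to\Spec A$, with $Y$ integral, which is an isomorphism off the closed point and has an ample line bundle $\mathcal L$ that is trivial off the closed fibre. The formal gluing theorem (\cite[Appendix]{FR}, \cite[Tag 05ES]{St}) says that an $A$-module is the same as a module over the completion $\widehat A$ and a quasi-coherent sheaf on the punctured spectrum of $A$, identified on the punctured spectrum of $\widehat A$.

Applied to $\bigoplus\pi_*\mathcal L^j$ and its modules, this theorem descends a modification from $\widehat A$ to $A$, together with sheaves and sections which are prescribed off the closed fibre. Thus modifications of completed local rings at finitely many closed points of a scheme can be glued into that scheme. Direct images are compatible with this by flat base change.

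\subsection{The spectral variety}

From now until the end of section 4, the ring $B$ is maximal, elliptic, of rank one, and has constant symbols.

\begin{prop}\label{XCF}
There is a triple $(X,C,\cF)$ satisfying (a) and (b), with $B\cap D_m=H^0(\cO(mC))$ and $V_m=H^0(\cF(mC))$. The map $\nu$ is bijective, and the completed stalk of $\cF$ at $\nu(w)$ is $\Lambda_w$.
\end{prop}

{\bf Proof.} (Compare \cite{KOZ,KZ,BZ}.) Let $\Pi=\Proj\C[h,P_1,\dots,P_n]\simeq\PP^n$, where $h$ stands for $1\in B$ and all generators have degree one. The graded module $\bigoplus_iV_{ie+j}$ is free. It defines a vector bundle $\cF_j$ on $\Pi$ with $H^0(\cF_j)=V_j$. We have $\cF_j/\cF_{j-1}=\sigma_*\cO(j)$, where $\sigma=(\sigma_1:\dots:\sigma_n)$ maps $\PP^{n-1}$ onto $\{h=0\}$.

Put $\cF=\cF_0$. Let $X$ be the relative spectrum over $\Pi$ of the coherent algebra $\{f\in\Frac B:\ f\cF\subset\cF\}$. Then ${\mathcal E}nd\,\cF=\cO_X$. By lemma \ref{basic}, (iii), the part $h\ne0$ of $X$ is $\Spec B$.

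Let $z\in\{h=0\}$. The natural map
$$
\widehat{\cF}_{j,z}\longrightarrow\bigoplus_{\sigma(w)=z}s^{-j}\Lambda_w
$$
is an isomorphism, since it is one on the quotients $\cF_i/\cF_{i-1}$. By flat base change, the completed ring of $X$ over $z$ consists of all $\widehat\cO_{\Pi,z}$-linear endomorphisms of $\bigoplus\Lambda_w$ that commute with $B$. It contains the projections onto the summands. So the points of $X$ over $z$ correspond bijectively to the points $w$.

Let $w$ be closed and, say, $\sigma_1(w)\ne0$. By lemma \ref{normal} we conjugate $P_1$ to $\sigma_1$, and we choose $s$ with $s^e\sigma_1=1$. The root $s$ commutes with the conjugated ring, so it lies in the completed local ring of $X$. Hence the ideal $\{f:f\cF\subset\cF_{-1}\}$ is invertible. It defines a Cartier divisor $C$ with $\cF_j=\cF(jC)$. The divisor $eC$ is the preimage of $\{h=0\}$, so $C$ is ample.

The sheaf $\cO_C$ acts faithfully on $\cF|_C=\sigma_*\cO$, and $\gr B$ generates the field $\C(\xi)$. So $\cO_C$ is a subalgebra of $\sigma_*\cO$ with the same field of fractions. This gives (a) and $\cF|_C=\nu_*\cO$. Finally, $\chi(\cF(mC))=\binom{m+n}n$, so $\chi(\cF)=1$. $\Box$

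\subsection{Blowing up the singularities at infinity}

Let $E=E(\kappa,d)$ and $\Lambda=E/yE=\kappa[[\eta,s]]$. An element $P=\sum y^ip_i(\eta,s)$ acts on $\Lambda$ by $f\cdot P=\sum p_i\,(s^d\partial_\eta)^if$. On $\Lambda/s^d\Lambda$ it acts as multiplication by $p_0$.

We say that a closed commutative $\kappa[[s]]$-subalgebra $\cB\subset E$ {\it has rank one} if its image in $E/sE=\kappa[[y,\eta]]$ is a subalgebra of finite codimension in $\kappa[[\eta]]$.

Choose $L\in\cB$ whose image vanishes to order $m\ge1$ at $\eta=0$. Then $\Lambda$ is free over $R=\kappa[[s,L]]$ with basis $1,\eta,\dots,\eta^{m-1}$. The leading term in $s$ of any element commuting with $L$ is independent of $y$. So $P\mapsto1\cdot P$ embeds $\cB$ into $\Lambda$. The cokernel is finite over $\kappa[[s]]$, and is therefore killed by a monic polynomial $Q\in\kappa[[s]][L]$.

Thus $\cB$ is a local domain, finite over $R$, and $\Lambda$ is a torsion free $\cB$-module of rank one. Every $f\in\End_\cB(\Lambda)$ equals $P/Q$ with $P\in\cB$. The module $E/EQ$ is free over $\kappa[[y,s]]$. So the proof of lemma \ref{basic}, (iii), with $y,\eta$ in place of $x,\partial$, shows that
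\begin{equation}\label{End}
\End_\cB(\Lambda)\ \mbox{is again a subalgebra of rank one in }E .
\end{equation}

\begin{theo}\label{resolution}
Let $\cB\subset E(\kappa,d)$ have rank one, and let $\cB=\End_\cB(\Lambda)$. Then there are a modification $\pi:Y\to\Spec\cB$, a torsion free sheaf $\cG$ on $Y$ with $R\pi_*\cG=\Lambda$, and a global section of $\cO_Y/s^d\cO_Y$ which acts on $H^0(\cG/s^d\cG)=\Lambda/s^d\Lambda$ as multiplication by $\eta$.
\end{theo}

{\bf Proof.} We use induction on $m$, for all $\kappa$ and $d$ at once, and prove an equivariant statement. Let $\mu$ be a finite group of continuous $\C$-algebra automorphisms of $E$ which preserve $\kappa$ and $\cB$, fix $y$, and multiply $s,\eta,L$ by roots of unity. We claim that $Y$ and $\cG$ can be chosen $\mu$-equivariant.

If $m=1$, then $\Lambda$ is free of rank one over $\cB=R$. Multiplication by $\eta$ on $\Lambda/s^d\Lambda$ is $\cB$-linear, so $Y=\Spec\cB$ will do. Let $m\ge2$.

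\smallskip
{\bf a)} {\it Normalization of $L$.} Write $L=\sum_jl_j(y,s)\eta^j$. After multiplying by a constant we have $l_m\equiv1$, and $l_j\equiv0$ for $j<m$, modulo $s$.

The substitution $\eta\mapsto\eta+s^ib(y)$, $i\geq1$, changes $l_{m-1}$ by $ms^ib(y)$ modulo $s^{i+1}$. So there is a unique shift of $\eta$ by an element of $s\kappa[[y,s]]$ after which $l_{m-1}=0$. By uniqueness it is compatible with $\mu$. It changes the action of $\eta$ on $\Lambda/s^d\Lambda$ only by an element of $\kappa[[s]]$, so it does not affect the claim. We also subtract $l_0(0,s)$ from $L$. Put
$$
r=\min\Bigl\{d,\ \min_{j<m}\frac{\ord_sl_j}{m-j}\Bigr\}>0 .
$$

We may assume that $r$ is an integer. Indeed, let $q$ be its denominator and adjoin $t=s^{1/q}$. Then $E[t]=E(\kappa,qd)$, and $\cB[t]$ satisfies the hypotheses with the same $m$ and with $qr$ in place of $r$. Replace $\mu$ by the group of all its lifts. Given a solution for $\cB[t]$, we take the quotient of $Y$ by the cyclic group of order $q$, the invariants of $\cG$, and the average of the section. Taking invariants is exact, so this is a solution for $\cB$.

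\smallskip
{\bf b)} {\it The first blow-up.} Give $y,s,\eta$ the weights $0,1,r$. The weight $\wt$ of a series is the least weight of its monomials. Since $r\le d$, this defines a multiplicative filtration of $E$, and a compatible filtration of $\Lambda$.

The element $L$ has weight $N=mr$, and its part of weight $N$ is monic of degree $m$ in $\eta$. Hence $\Lambda=\bigoplus_{j<m}\eta^j\cdot R$ is a direct sum of filtered modules, where $s,L\in R$ have weights $1,N$.

Let $T\to\Spec R$ be the blow-up of the ideal $(s^N,L)$, and let $Z\simeq\PP^1_\kappa$ be its reduced exceptional curve. The order of a function along $Z$ is its weight. The Rees module $\bigoplus_{i\geq0}\{f\in\Lambda:\wt f\ge iN\}$ defines on $T$ the sheaf
$$
\cG_1=\bigoplus_{j=0}^{m-1}\eta^j\cdot\cO_T(jrZ).
$$
Compute the cohomology of $\cO_T(iZ)$, $i\ge0$, with the two standard charts. We find that $H^0=R$, and that $H^1$ has as a basis the monomials $s^aL^b$ with $a,b<0$ and $a+Nb\ge-i$. There are no such monomials for $i\le N$. Therefore
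\begin{equation}\label{push}
R\Gamma(T,\cG_1)=\Lambda .
\end{equation}

The ring $\cB$ acts on $\cG_1$. Let $Y_1$ be the relative spectrum over $T$ of the algebra of endomorphisms of $\cG_1$ that commute with $\cB$. This algebra lies in $\Frac\cB$, and its formation commutes with completion. Since $\cB=\End_\cB(\Lambda)$, the scheme $Y_1$ is a modification of $\Spec\cB$. It is $\mu$-equivariant, and so is $\cG_1$.

For $P\in E$ we have $[\eta,P]=s^d\partial_yP$ and $\wt\partial_yP\ge\wt P$. So right multiplication by $\eta$ defines an $\cO_T$-linear endomorphism $\bar\eta$ of $\cG_1/s^d\cG_1$. We now examine where it belongs to the subsheaf
$$
\cO_{Y_1}/s^d\subset{\mathcal E}nd(\cG_1/s^d\cG_1).
$$
Let $T_1=\Spec R[L/s^N]$ be the first chart. It contains all of $Z$ except one point $\infty$.

\smallskip
{\bf c)} {\it The point $\infty$.} Let $E_\infty$ be the ring of series $\sum c_{ij}(y)s^i\eta^j$ with $i\ge0$ and $i+rj\ge0$. The product is well defined, because each application of the Leibniz rule contributes the nonconstant monomial $s^d\eta^{-1}$ of this kind. The degree $\deg s^i\eta^j=2i+rj$ gives a complete filtration of $E_\infty$, which extends to $E_\infty[\eta^{-1}]$. The graded ring is a commutative domain.

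We have $L=\eta^m(1+\varepsilon)$, where $\varepsilon\in E_\infty$ has positive degree. By successive approximation $L$ has an $m$-th root $k=\eta(1+\dots)$ in $\eta E_\infty$. This root commutes with $\cB$.

Comparing leading terms, we find two topological bases of $\Lambda_\infty=E_\infty/yE_\infty$:
$$
\eta^j\cdot s^iL^l\quad(0\le j<m,\ i\ge0,\ i+Nl\ge-jr),
\qquad 1\cdot s^ik^j\quad(i\ge0,\ i+rj\ge0).
$$
The first shows that $\Lambda_\infty$ is the completed stalk of $\cG_1$ at $\infty$. The second shows that it is free of rank one over the commutative ring $R_\infty$ of series in the monomials $s^ik^j$.

The ring $R_\infty$ commutes with $\cB$ and contains $\widehat\cO_{T,\infty}$. So it lies in the completed ring of $Y_1$. Modulo $s^d$ the element $\eta$ commutes with all of $E_\infty$. Hence $\bar\eta$ is $R_\infty$-linear, and so it is given by an element of $R_\infty/s^d$.

\smallskip
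{\bf d)} {\it The case $r=d$.} The operator $\eta s^{-d}$ has weight zero, so it preserves the sections of $\cG_1$ over $T_1$. Thus $\bar\eta=0$ on $T_1$. By c) and (\ref{push}) we can take $(Y,\cG)=(Y_1,\cG_1)$.

\smallskip
{\bf e)} {\it The case $r<d$: initial forms.} Put $\eta'=\eta s^{-r}$ and $d'=d-r\ge1$, so that $[\eta',y]=s^{d'}$. For $0\ne P\in\cB$ let $\bar P\in\kappa[[y]][\eta']$ be the reduction of $Ps^{-\wt P}$ modulo $s$. These polynomials Poisson commute. Let $A$ be the $\kappa$-algebra they generate. We claim that $A\subset\kappa[\eta']$.

Every element of $A$ Poisson commutes with the monic polynomial $\bar L$. As in lemma \ref{basic}, (i), evaluation at $y=0$ is therefore injective on $A$. In particular, $P$ and $1\cdot P$ have the same weight. For each $j$ we have $\eta^j\cdot Q\in1\cdot\cB$. So the image of $A$ contains the nonzero ideal $\bar Q(0,\eta')\kappa[\eta']$.

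As in lemma \ref{basic}, (ii), the element $z\in\Frac A$ corresponding to $\eta'$ is integral over $A$. It thus lies in $\kappa[[y]][\eta']$, and $g=g(0,z)$ for all $g\in A$. Apply this to $\bar L$, which is monic of degree $m$ and has no term of degree $m-1$. We obtain $z=a\eta'$ with $a^m=1$. Since $z=\eta'$ at $y=0$, we have $z=\eta'$. This proves the claim.

Thus $A$ has finite codimension in $\kappa[\eta']$, and
$$
\bar L=\eta'^m+c_{m-2}\eta'^{m-2}+\dots+c_1\eta',\qquad c_j\in\kappa .
$$
The constant term vanishes because $l_0(0,s)=0$. Since $r<d$, the definition of $r$ shows that not all $c_j$ vanish. So the roots of $d\bar L/d\eta'$ have sum zero and are not all zero. In particular, they do not all coincide.

For a closed point $a$ of $\Spec\kappa[\eta']$, let $m_a$ be the order of $\bar L-\bar L(a)$ at $a$. We have proved that
\begin{equation}\label{drop}
m_a<m\ \mbox{ for all }a,\qquad m_a=1\ \mbox{ for all but finitely many }a .
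\end{equation}

\smallskip
{\bf f)} {\it The case $r<d$: induction.} We also write $a$ for the class of $\eta'$ in the residue field $\kappa(a)$. Put
$$
E_a=\kappa(a)[[y,\eta'-a,s]]=E(\kappa(a),d'),\qquad\Lambda_a=E_a/yE_a .
$$
By e), the operators $Ps^{-\wt P}$ generate a closed $\kappa(a)[[s]]$-subalgebra of rank one in $E_a$. Let $\cB_a\subset E_a$ be the ring of endomorphisms of $\Lambda_a$ over this subalgebra; see (\ref{End}).

Let $\lambda$ be a closed point of $Z\cap T_1=\Spec\kappa[\bar L]$. The completed stalk of $\cG_1$ at $\lambda$ maps to $\bigoplus_{a\mapsto\lambda}\Lambda_a$. This map is an isomorphism modulo $s$, hence an isomorphism. The completed ring of $Y_1$ over $\lambda$ is commutative. It contains the projections onto the summands and the fields $\kappa(a)$, so it equals $\prod_{a\mapsto\lambda}\cB_a$. Thus the $a$ are the closed points of $Y_1$ not lying over $\infty$, and the $\cB_a$ are their completed local rings.

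By (\ref{drop}), the induction hypothesis applies to $\cB_a$, to the element $Ls^{-N}-\bar L(a)$, and to the stabilizer of $a$ in $\mu$. We apply it at one point of each orbit and transport the result by $\mu$. We obtain $(Y_a,\cG_a)$ and a section $k_a$ of $\cO_{Y_a}/s^{d'}$ acting as $\eta'-a$. Then $s^r(k_a+a)$ is a section of $\cO_{Y_a}/s^d$ acting as $\eta$.

If $m_a=1$, then $Y_a=\Spec\cB_a$. Glue the finitely many other $(Y_a,\cG_a)$ into $(Y_1,\cG_1)$. We get an equivariant pair $(Y,\cG)$, and $R\pi_*\cG=\Lambda$ by (\ref{push}). Away from the modified points $\bar\eta$ is a section of $\cO_{Y_1}/s^d$, by c) and the case $m_a=1$. It agrees with $s^r(k_a+a)$ on the punctured spectra, so these sections glue.

The resulting section acts on $\Lambda/s^d\Lambda$ as $\eta$ away from the closed point. It does so everywhere, since $\Lambda/s^d\Lambda$ has no embedded points. $\Box$

\subsection{End of the classification}

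{\bf Proof of theorem \ref{main}.} 1) We show that the triple of proposition \ref{XCF} satisfies (c). Let $w$ be the generic point of a prime divisor in $\PP^{n-1}$, and let $z=\nu(w)$.

By lemmas \ref{normal} and \ref{central}, after a conjugation all operators $Ps^{\ord P}$, $P\in B$, lie in $E=E(\kappa,1)$, and $E/yE=\Lambda_w$. The conjugation does not change their symbols. These are independent of $y$ and their ratios generate the function field of $\PP^{n-1}$. So the closed $\kappa[[s]]$-algebra $\cB_0$ generated by these operators has rank one.

The elements of $\kappa[[s]]$ commute with $B$, and so belong to $\widehat\cO_{X,z}$. By the description of this ring in proposition \ref{XCF}, we get $\widehat\cO_{X,z}=\End_{\cB_0}(\Lambda_w)$. By (\ref{End}), theorem \ref{resolution} applies to it with $d=1$.

Let $Y_z$ be the resulting modification. The action on $\Lambda_w/s$ gives a homomorphism
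\begin{equation}\label{onto}
H^0(Y_z,\cO/s)\longrightarrow\kappa[[\eta]].
\end{equation}
Its image contains $\eta$ and the subalgebra $\widehat\cO_{C,z}$ of finite codimension, so it is surjective. Since $s\xi_i$ restricts to an element of $\kappa[[\eta]]$, the $\xi_i$ extend to sections of $\cO_H(H)$ on $Y_z$.

This is needed only at the finitely many points $z$ of codimension one in $C$ where $\nu$ is not an isomorphism. Descend each $Y_z$, with its sheaf and sections, to $\cO_{X,z}$, and spread it out over a neighbourhood of $z$. We can arrange that it is trivial off the closure of $z$, and that the neighbourhood meets no other component of the non-normal locus of $C$. Let $X'$ be the union of these neighbourhoods and the complement of that locus. Gluing gives (c).

2) We show that proposition \ref{inverse}, applied to this triple, gives back $B$. Write $[A]$ for the class in $V$ of an operator $A$, and put
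$$
\psi=\sum_\beta\frac{x^\beta}{\beta!}\,[\partial^\beta]\in V[[x]].
$$
Then $A\psi=\sum x^\beta[\partial^\beta A]/\beta!$. So each $P\in B$ acts on $\psi$ as multiplication by the corresponding function on $X\setminus C$.

Choose $Q,Q_i\in B$ with $\sigma(Q_i)=\xi_i\sigma(Q)$. The rational functions $k_i=Q_i/Q$ lift the $\xi_i$ at the generic point of $C$. Consider the series $Q^{-j}A\psi$ with $\ord A\le j\ord Q$, where $Q^{-j}$ is a rational function. Their values at $x=0$ are regular at the generic point of $C$. They form a set stable under $\partial_i-k_i$, because
$$
(\partial_i-k_i)(Q^{-j}A\psi)=Q^{-j-1}(\partial_iAQ-AQ_i)\psi
$$
and the principal symbols on the right cancel. Hence all Taylor coefficients of $e^{-xk}\psi$ are regular there, and $\psi$ is the series of proposition \ref{inverse}.

The only choices in that proposition are the basis $\xi_i$ and a factor from $O^\times$. They amount to a linear change of variables and a conjugation by a function.

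3) Conversely, the ring constructed from a spectral triple has $B\cap D_m=H^0(\cO(mC))$ and $V_m=H^0(\cF(mC))$. Since $C$ is ample, these filtered spaces determine the triple. They depend only on the equivalence class of $B$. So the two constructions are mutually inverse. $\Box$

\medskip
{\bf Proof of theorem \ref{two}, (ii).} For $n=2$ the surface $Y$ constructed above is projective. The divisor $H=\pi^*C$ is semiample, $H^2=C^2=1$, and $Y\setminus H=\Spec B$. The proof of proposition \ref{inverse} gives $H^*(\cF(-C))=0$. Since $H^*(\PP^1,\cO(-1))=0$, also $H^*(\cF(-2C))=0$. The same then holds for $\cG(-H)$ and $\cG(-2H)$.

It remains to see that $\xi_1,\xi_2$ generate $\cO_H(H)$ over the modified points. The ring $H^0(Y_z,\cO)$ is a domain, finite over a complete local ring, so it is local. Hence the closed fibre of $Y_z$ is connected, and the source of (\ref{onto}) is a local ring. One of $s\xi_1,s\xi_2$ is a unit in $\kappa[[\eta]]$, so its lift is a unit. $\Box$

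\section{Rings of arbitrary rank}

Let $B$ be an elliptic ring of any rank with constant principal symbols. Let $\Gamma$ be a component of $\{J=0\}\subset\PP^{n-1}$. At a general point of $\Gamma$ the common kernel of $d\sigma_1,\dots,d\sigma_n$ is a line, spanned by the vector $v(w)$ of lemma \ref{central}. We call $\Gamma$ {\it flat} if this line is constant along $\Gamma$. It is then spanned by a vector $\alpha_\Gamma\in\C^n$.

Let $\cP\subset O$ be the $\C$-algebra generated by $x_1,\dots,x_n$ and all series
$$
f(\alpha_\Gamma\cdot x),\qquad f\in\C[[t]],\quad\Gamma\ \mbox{flat}.
$$
No completion is taken, so elements of $\cP$ are finite sums of finite products. At most $n(e-1)$ linear forms $\alpha_\Gamma\cdot x$ occur.

\begin{theo}\label{waves}
After conjugation by an invertible function, $B\subset\cP[\partial_1,\dots,\partial_n]$. In particular, if no component is flat, then $B$ is conjugate to a subring of the Weyl algebra.
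\end{theo}

For each component $\Gamma$ we use the notation of lemma \ref{central}, and the rings
$$
E'=\kappa[[x]]((\eta))[[s]]\supset E_w,\qquad E^\cP=(\cP\otimes_\C\kappa)((\eta))[[s]]\subset E' .
$$
The subspace $E^\cP$ is a subring because $\cP$ is closed under differentiation. The inclusion (\ref{comm}) holds for $E'$. By the proof of lemma \ref{central}, the centralizer of $\sigma_1,\dots,\sigma_{n-1}$ in $E'$ is $K=\kappa[[y]]((\eta))[[s]]$.

\begin{lemma}\label{onevar}
Let $f\in\kappa[[t]]$. If $f(v(w)\cdot x)$ lies in the algebraic tensor product $O\otimes_\C\kappa$, then $f(y)\in E^\cP$.
\end{lemma}

{\bf Proof.} Let $f=\sum\theta_lt^l$. By assumption the elements $\theta_{|\beta|}v(w)^\beta$ span a finite-dimensional space over $\C$. If $\Gamma$ is not flat, some ratio of coordinates of $v(w)$ is transcendental. The monomials $v(w)^\beta$ of degree $l$ then span a space of dimension $>l$. So $f$ is a polynomial, and we are done.

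Let $\Gamma$ be flat and $\alpha=\alpha_\Gamma$. Rescaling $y$ by an element of $\kappa$, we may assume that $y=\alpha\cdot x+\varepsilon$, where $\varepsilon$ is linear in $x$ with coefficients in $(\eta,s)$. Now $f$ is a finite $\kappa$-linear combination of series from $\C[[t]]$, so we may assume that $f\in\C[[t]]$.

The series $G=e^{-\lambda\alpha\cdot x}\circ e^{\lambda y}$ satisfies $dG/d\lambda=\varepsilon(x,\xi+\lambda\alpha)\circ G$ and $G|_{\lambda=0}=1$. Iterating this equation converges in the $(\eta,s)$-adic topology. It shows that the coefficient of each $s^i\eta^j$ in $G$ is a polynomial in $x$ and $\lambda$. Since $f(y)=f(d/d\lambda)e^{\lambda y}|_{\lambda=0}$, each coefficient of $f(y)$ is a finite sum of derivatives $f^{(l)}(\alpha\cdot x)$ multiplied by elements of $\kappa[x]$. $\Box$

\medskip
{\bf Proof of theorem \ref{waves}.} Apply lemma \ref{normal} at the generic point of $\PP^{n-1}$. Its proof involves division only by $J$. So it gives
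$$
a=\sum_{N\ge0}a_N,\qquad a_N\in O\otimes_\C S[J^{-1}]\ \mbox{ homogeneous of degree $-N$ in $\xi$},
$$
with $e^{-\ad a}P_j=\sigma_j$ for all $j$. For any $P\in B$ the element $e^{-\ad a}P$ commutes with all $\sigma_j$, so it is independent of $x$. It therefore suffices to show that, after conjugating $B$ by a function, all $a_N$ lie in $\cP\otimes S[J^{-1}]$.

For each $\Gamma$, lemma \ref{normal} gives $u\in E_w$ with $e^{-\ad u}P_j=\sigma_j$ for $j<n$. The element $c=(-u)*a$ of $E'$ commutes with these $\sigma_j$. Thus
\begin{equation}\label{factor}
a=u*c,\qquad u\in E_w,\quad c\in K .
\end{equation}
Put $I_N=E^\cP+s^NE'$, so that $[I_N,I_N]\subset I_{N+1}$. We prove by induction on $N$ that $a_M\in\cP\otimes S[J^{-1}]$ for $M<N$, and that for every $\Gamma$ the factorization (\ref{factor}) can be chosen with
$$
u\in I_N,\qquad c\in(K\cap E^\cP)+s^NK .
$$
For $N=0$ there is nothing to prove. Assume the statement for $N$.

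Modulo $(K\cap E^\cP)+s^{N+1}K$, write $c\equiv s^N\sum_jf_j(y)\eta^j$. Let $g=s^N\sum_{j\ge0}f_j(y)\eta^j$, and replace $(u,c)$ by $(u*g,(-g)*c)$. Now only finitely many $j$ occur, all negative, and (\ref{factor}) gives
\begin{equation}\label{polar}
a_N\equiv u+s^N\sum_{j<0}f_j(y)\eta^j\pmod{I_{N+1}} .
\end{equation}
Compare the coefficients of $s^N\eta^j$ for the least $j$. The element $u$ contributes nothing, and the coefficient of $a_N$ lies in $O\otimes\kappa$. So $f_j(v(w)\cdot x)\in O\otimes\kappa$, and $f_j(y)\in E^\cP$ by lemma \ref{onevar}. We drop this term from (\ref{polar}) and repeat. Hence all $f_j(y)$ lie in $E^\cP$, which is the assertion on $c$ for $N+1$.

By (\ref{polar}), the class of $a_N$ in $(O/\cP)\otimes S[J^{-1}]$ now has no pole along $\Gamma$. This holds for all $\Gamma$, so the class is a polynomial in $\xi$, homogeneous of degree $-N$. If $N>0$, it vanishes. If $N=0$, it is the class of a function $\varphi\in\m$. In that case we replace $B,a,u$ by $e^{-\varphi}Be^\varphi$, $(-\varphi)*a$, $(-\varphi)*u$.

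In both cases we get $a_N\in\cP\otimes S[J^{-1}]$, and then $u\in I_{N+1}$ by (\ref{polar}). $\Box$

\section{Isospectral deformations and the KP systems}

In section 6 of \cite{Zh} an isospectral family of commuting operators is described by the equations
\begin{equation}\label{Lax}
\frac{\partial P}{\partial t_i}=[Q_i,P],\qquad
\frac{\partial Q_j}{\partial t_i}-\frac{\partial Q_i}{\partial t_j}=[Q_i,Q_j].
\end{equation}
The operators there may contain negative powers of $\partial_1$. Our data give solutions in which all operators are differential.

Let $(Y,H,\cG)$ be a Krichever datum. Since $Y\setminus H$ is affine, the connecting map $H^0(\cO_Y(*H)/\cO_Y)\to H^1(Y,\cO_Y)$ is surjective. Choose polar parts $f_1,\dots,f_g$ whose images form a basis. Then $e^{\sum t_jf_j}\cO_Y[[t]]$ is the universal formal deformation of the trivial line bundle.

\begin{theo}
The twist of $\cG$ by this line bundle defines a deformation $P_f(t)$ of the operators of theorem \ref{two}, with the same spectral ring. There are operators $Q_1,\dots,Q_g$ for which (\ref{Lax}) holds with every $P=P_f(t)$. All these operators lie in $\C[[x,t]][\partial_1,\dots,\partial_n]$.

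In particular, every maximal elliptic ring of rank one in two variables is, up to equivalence, the initial value of such a family, parametrized by the formal Picard group of its surface $Y$.
\end{theo}

{\bf Proof.} Repeat the proof of proposition \ref{BA} over $\C[[x,t]]$, with the exponent $xk+\sum t_jf_j$. We obtain free modules $M_m$ with bases $\partial^\beta\psi$, $|\beta|\le m$, and operators $P_f(t)$ with $P_f(t)\psi=f\psi$.

If $f_j$ is a section of $\cO_Y(m_jH)/\cO_Y$, then $\partial\psi/\partial t_j\in M_{m_j}$. So $\partial\psi/\partial t_j=Q_j\psi$ for an operator $Q_j$ of order $\le m_j$. Differentiating these relations, we see that the two sides of each equation in (\ref{Lax}) act equally on $\psi$. They are equal, because the $\partial^\beta\psi$ are linearly independent over $\C[[x,t]]$. The last assertion follows from theorem \ref{two}, (ii). $\Box$

\end{document}
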